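\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}

\title{Monotone and distinct-slope subsets of planar point sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study two subset selection problems of Balogh, Clemen, Dumitrescu, and Liu, and determine the correct exponent in two of their cases.

First, we show that the $\sqrt n\times\sqrt n$ grid contains a monotone general position subset of size $n^{1/2-o(1)}$. The exponent $1/2$ is best possible, and the previous exponent was $2/5$.

Second, we show that any $n$ points with at most $s$ on a line contain a monotone general position subset of size $\Omega(\min\{(n/\log s)^{1/3},\sqrt{n/s}\})$. This is optimal up to a constant factor for $s\geq n^{1/3}(\log n)^{2/3}$. For bounded $s$ it raises the exponent from $1/4$ to $1/3$, and any further increase would give a polynomial improvement in Erd\H{o}s's general position problem.

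Third, we break the square-root barrier for distinct slopes. There are $n$ points with at most four on a line in which every subset with pairwise distinct slopes has size at most $n^{16/33+o(1)}$.

The proofs use random projections of spheres, block-monotone sequences, and graph containers.
\end{abstract}

\maketitle

\section{Introduction}

A planar point set is in \emph{general position} if no three of its points are collinear. Let $f(n,s)$ be the largest size of a general position subset that can be guaranteed in a set of $n$ points with at most $s$ on a line. Erd\H{o}s asked for the order of $f(n,3)$. It is at least $\sqrt n$ up to a constant, and Balogh and Solymosi~\cite{BS} proved that it is at most $n^{5/6+o(1)}$.

Balogh, Clemen, Dumitrescu, and Liu~\cite{BCDL} studied $f(n,s)$ together with two problems in which more is required of the subset: that it be monotone, or that it determine pairwise distinct slopes. These two problems are the subject of this paper. We do not settle Erd\H{o}s's problem, but we show that it obstructs further progress on the monotone problem for bounded $s$. All logarithms are natural.

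\subsection{Selecting a monotone general position subset}

A point set is \emph{monotone} if its $y$-coordinates never decrease, or never increase, as the $x$-coordinate strictly increases. It was shown in~\cite{BCDL} that the largest monotone general position subset of the $\sqrt n\times\sqrt n$ grid has size $\Omega((n/\log n)^{2/5})$ and $o(\sqrt n)$. We close the gap between the exponents.

\begin{theorem}\label{thm:grid}
There is an absolute constant $C$ such that, for large $n$, the $\sqrt n\times\sqrt n$ grid contains a monotone general position subset of size at least
\[
\sqrt n\,\exp\bigl(-C\sqrt{\log n}\bigr).
\]
\end{theorem}

The construction in~\cite{BCDL} follows a convex curve. Ours is the image of a Behrend sphere~\cite{Beh} under a random linear map whose columns grow geometrically. Planar projections of such spheres were used by Erd\H{o}s, F\"uredi, Pach, and Ruzsa~\cite{EFPR}, and a construction on many scales was used by Gerver~\cite{Ger} for lattice walks with few collinear points. The point here is that the projection can be monotone, create no collinear triple, and still fit in a grid of almost linear side. This is possible because the triples of the sphere fall into few translation classes.

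For arbitrary point sets, let $g(n,s)$ be the largest size of a monotone general position subset that can be guaranteed among $n$ points with at most $s$ on a line. Its order of growth is asked for in~\cite{BCDL}, where it is proved that
\begin{equation}\label{eq:old}
\sqrt{f(n,s)}\leq g(n,s)=O(\sqrt{n/s}).
\end{equation}
These bounds match, up to logarithms, for $s=\Omega(\sqrt n)$. For smaller $s$, the recent estimate $f(n,s)=\Omega(\sqrt n)$ of Pham, Le, and Xue~\cite{PLX} gives $g(n,s)=\Omega(n^{1/4})$. We improve this by a power of $n$.

\begin{theorem}\label{thm:mon}
For $n\geq s\geq3$ we have
\[
g(n,s)=\Omega\left(\min\left\{\left(\frac n{\log s}\right)^{1/3},\ \sqrt{\frac ns}\right\}\right).
\]
In particular, $g(n,s)=\Theta(\sqrt{n/s})$ whenever $s\geq n^{1/3}(\log n)^{2/3}$.
\end{theorem}

For small $s$ the upper bound in~\eqref{eq:old} is not tight.

\begin{proposition}\label{prop:upper}
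For integers $a\geq1$ and $b\geq s\geq3$ we have $g(ab,s)\leq\max\{a,f(b,s)\}$. Consequently,
\[
g(n,s)\leq n^{5/11+o(1)}s^{-3/11}\qquad\text{for }3\leq s\leq n^{1/5}.
\]
\end{proposition}

\subsection{Selecting a subset with pairwise distinct slopes}

Let $h(n,s)$ be the largest size of a subset with pairwise distinct slopes that can be guaranteed among $n$ points with at most $s$ on a line. The problem originates with Erd\H{o}s, Graham, Ruzsa, and Taylor~\cite{EGRT}, who considered the grid. For $s=O(\sqrt n)$, the bounds in~\cite{BCDL} are
\[
h(n,s)=\Omega\bigl((n/\log s)^{1/3}\bigr),\qquad
h(n,s)=O\bigl(\min\{\sqrt n,\ (n/s)^{4/5}\}\bigr).
\]
Thus nothing below $\sqrt n$ was obtained for $s\leq n^{3/8}$.

The bound $\sqrt n$ comes from Sidon sets, and it is a natural barrier. By a theorem of Koml\'os, Sulyok, and Szemer\'edi~\cite{KSS}, every set of $n$ points has a subset of size $\Omega(\sqrt n)$ with no parallelogram. We show that the other trapezoids make a polynomial difference, even when $s$ is bounded.

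\begin{theorem}\label{thm:slopes}
We have
\[
h(n,s)=
\begin{cases}
O(n^{16/33}\log^3n)&\text{for }s\geq4,\\[3pt]
O(n^{12/25}\log^3n)&\text{for }s\geq6,\\[3pt]
O(n^{1/2}s^{-1/6}\log^2n)&\text{for }\log^2n\leq s\leq n^{1/3}.
\end{cases}
\]
\end{theorem}

Since $h(n,s)$ is non-increasing in $s$, this improves the exponent in the whole range $4\leq s\leq n^{4/9-\eps}$. As in~\cite{BS}, the point set is a projected random subset of a higher-dimensional grid. We analyze it by the method of Kleitman and Winston~\cite{KW}, started from a seed set as in the work of Kohayakawa, Lee, R\"odl, and Samotij~\cite{KLRS} on Sidon sets. The gain comes from using many moduli at once, an idea that appears in the counting arguments of~\cite{EGRT} and of Cilleruelo and Timmons~\cite{CT}.

Theorem~\ref{thm:grid} is proved in Section~\ref{sec:grid}. Section~\ref{sec:mon} contains the proofs of Theorem~\ref{thm:mon} and Proposition~\ref{prop:upper}, and Section~\ref{sec:slopes} that of Theorem~\ref{thm:slopes}. Two corollaries and the remaining gaps are recorded in Section~\ref{sec:further}.

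\section{Selecting a monotone general position subset: the grid}\label{sec:grid}

In this section we prove Theorem~\ref{thm:grid}. Write $k=\sqrt n$, assume that $k$ is large, and identify the grid with $\{0,\dots,k-1\}^2$. Put
\[
M=\bigl\lceil e^{\sqrt{\log k}}\bigr\rceil,\qquad R_i=M^2(4M)^i,
\]
and let $J$ be the largest integer with $R_{J+1}\leq k$. Then $J\leq\sqrt{\log k}$.

Choose $v_1,\dots,v_J$ independently, with $v_i$ uniform in $\{R_i,\dots,2R_i-1\}^2$, and define the linear map
\[
\varphi:\mathbb Z^J\to\mathbb Z^2,\qquad \varphi(x)=\sum_{i=1}^Jx_iv_i.
\]
The \emph{top index} of a nonzero vector is the position of its last nonzero entry.

\begin{lemma}\label{lem:proj}
With probability $1-o(1)$, the vectors $\varphi(u)$ and $\varphi(w)$ are linearly independent for all linearly independent $u,w\in\{-M,\dots,M\}^J$.
\end{lemma}

\begin{proof}
Let $Z$ be the set of nonzero vectors in $\{-2M^2,\dots,2M^2\}^J$. At most $(5M^2)^j$ vectors $z\in Z$ have top index $j$. For each of them, conditioning on $v_1,\dots,v_{j-1}$ shows that
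\begin{equation}\label{eq:atom}
\mathbb P(\varphi(z)=y)\leq R_j^{-2}\qquad\text{for every }y\in\mathbb Z^2.
\end{equation}
Hence the probability that $\varphi$ vanishes somewhere on $Z$ is at most
\begin{equation}\label{eq:zero}
\sum_{j\geq1}\frac{(5M^2)^j}{M^4(16M^2)^j}=o(1).
\end{equation}

Now fix linearly independent $u,w\in\{-M,\dots,M\}^J$. By symmetry we may assume that the top index $i$ of $u$ is at least that of $w$. The vector
\[
z=u_iw-w_iu
\]
belongs to $Z$ and has some top index $j<i$. We say that $(u,w)$ has \emph{type} $(i,j)$. For $r>j$ we have $w_r=w_iu_r/u_i$. So $w$ is determined by $u$, $w_i$, and $w_1,\dots,w_j$, and there are at most $(3M)^{i+j+1}$ pairs of type $(i,j)$.

\begin{claim}\label{claim:pair}
The probability that $\varphi(z)\neq0$ and $\det(\varphi(u),\varphi(w))=0$ is $O\bigl(M^2\log k/(R_iR_j)\bigr)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:pair}]
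For a nonzero $y\in\mathbb Z^2$ put $H(y)=\|y\|_\infty/\gcd(y_1,y_2)$. Condition on $v_1,\dots,v_{i-1}$. This fixes $y=\varphi(z)$; suppose that $y\neq0$. We have
\[
\det(\varphi(u),y)=u_i\det(\varphi(u),\varphi(w)),
\]
and $\varphi(u)$ is $u_iv_i$ plus a fixed vector. Thus the determinant vanishes only if $v_i$ lies on one particular line parallel to $y$. This line contains at most $1+R_i/H(y)$ of the $R_i^2$ possible values of $v_i$. The conditional probability is therefore at most
\begin{equation}\label{eq:line}
\frac1{R_i^2}+\frac1{R_iH(y)}.
\end{equation}

It remains to average over $y$. Always $\|y\|_\infty\leq L:=8M^2R_j$. There are at most $8h$ primitive vectors of sup-norm $h$, and each has at most $L/h$ positive multiples of sup-norm at most $L$. So at most $8L$ possible values of $y$ have $H(y)=h$. By~\eqref{eq:atom},
\[
\mathbb E\left(\frac{\mathbf 1_{y\neq0}}{H(y)}\right)\leq\frac1{R_j^2}\sum_{h=1}^L\frac{8L}h=O\left(\frac{M^2\log k}{R_j}\right).
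\]
Together with~\eqref{eq:line} and $R_i\geq R_j$, this proves the claim.
\end{proof}

Summing the bound of Claim~\ref{claim:pair} over all pairs gives
\[
\sum_{1\leq j<i\leq J}(3M)^{i+j+1}\cdot O\left(\frac{M^2\log k}{M^4(4M)^{i+j}}\right)=O\left(\frac{\log k}M\right)=o(1).
\]
The lemma follows from this and~\eqref{eq:zero}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:grid}}
Fix a map $\varphi$ with the property in Lemma~\ref{lem:proj}. The squared Euclidean norm takes at most $JM^2$ values on $\{0,\dots,M-1\}^J$. Hence some subset $X$ of this cube lies on a sphere and satisfies $|X|\geq M^{J-2}/J$. We show that $P=\varphi(X)$ is as required.

For each $i\geq1$ we have
\begin{equation}\label{eq:geom}
(M-1)\sum_{r<i}2R_r\leq\frac{2(M-1)}{4M-1}R_i<\frac{R_i}2.
\end{equation}
With $i=J+1$, this shows that $P$ lies in the grid.

Let $x,x'\in X$ be distinct, let $i$ be the top index of $x-x'$, and suppose that $x_i>x_i'$. By~\eqref{eq:geom}, both coordinates of $\varphi(x)-\varphi(x')$ exceed $R_i/2$. So $\varphi$ is injective on $X$, and $P$ is monotone.

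A line meets a sphere in at most two points. Thus $x'-x$ and $x''-x$ are linearly independent for any three distinct $x,x',x''\in X$, and so are their images under $\varphi$. Hence $P$ is in general position.

Finally, $k<R_{J+2}=4^{J+2}M^{J+4}$, so
\[
|P|\geq\frac{M^{J-2}}J\geq\frac k{J\,4^{J+2}M^6}=k\exp\bigl(-O(\sqrt{\log k})\bigr).\qquad\qed
\]

\section{Selecting a monotone general position subset: arbitrary point sets}\label{sec:mon}

The lower bound in~\eqref{eq:old} imposes the two requirements one after the other. We instead start with a large family of monotone subsets and choose one of them at random. The family is provided by the following result.

\begin{lemma}[Suk--Zeng~\cite{SZ}]\label{lem:block}
There is an absolute constant $c_0>0$ with the following property. Every sequence of $n\geq(a-1)^2+1$ distinct real numbers contains disjoint subsequences $B_1,\dots,B_a$ of a common length $b\geq c_0n/a^2$, each preceding the next, such that choosing one term from each $B_i$ always gives an increasing sequence, or always gives a decreasing one.
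\end{lemma}

We also need a consequence of the Szemer\'edi--Trotter theorem.

\begin{lemma}[{Payne--Wood~\cite[Lemma 2.1]{PW}}]\label{lem:triples}
A set of $N$ points in the plane with at most $s\geq2$ on a line has $O(N^2\log s+Ns^2)$ collinear triples.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:mon}}
Let $P$ be a set of $n$ points with at most $s$ on a line. For a small absolute constant $c>0$, put
\[
a=\left\lfloor c\min\left\{(n/\log s)^{1/3},\sqrt{n/s}\right\}\right\rfloor.
\]
If $a=0$, a single point suffices, so assume that $a\geq1$.

For sufficiently small $\delta>0$, the map $(x,y)\mapsto(x+\delta y,y+\delta x)$ separates all equal coordinates of points of $P$ and preserves all strict inequalities between coordinates. List the image from left to right and apply Lemma~\ref{lem:block} to its $y$-coordinates. We obtain disjoint sets $B_1,\dots,B_a\subseteq P$ of size $b\geq c_0n/a^2$ such that every choice of one point from each is monotone. By the definition of $a$,
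\begin{equation}\label{eq:b}
b\geq c_0c^{-3}a\log s\qquad\text{and}\qquad b\geq c_0c^{-2}s.
\end{equation}

Choose one point from each $B_i$, uniformly and independently. Any given triple is chosen with probability at most $b^{-3}$. Apply Lemma~\ref{lem:triples} to $B_1\cup\dots\cup B_a$ and use~\eqref{eq:b}. The expected number of chosen collinear triples is
\[
O\left(\frac{a^2b^2\log s+abs^2}{b^3}\right)=a\cdot O\left(\frac{a\log s}b+\frac{s^2}{b^2}\right)\leq\frac a2,
\]
provided that $c$ is small enough. Deleting a point from each such triple leaves, for some outcome, a monotone general position set of size at least $a/2$.

If $s\geq n^{1/3}(\log n)^{2/3}$, the minimum in the theorem equals $\sqrt{n/s}$, which matches the upper bound in~\eqref{eq:old}.\qed

\subsection{Proof of Proposition~\ref{prop:upper}}
Let $Q$ be a set of $b$ points, with at most $s$ on a line, whose largest general position subset has size $f(b,s)$. Rotate $Q$ so that its $x$-coordinates are distinct. Then apply $(x,y)\mapsto(x,x+\delta y)$ with $\delta>0$ small, so that all slopes determined by $Q$ become positive.

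Place a very small homothetic copy of $Q$ at each of the points $(i,-i^2)$, $1\leq i\leq a$. No line meets three copies. A line meeting two copies has negative slope, so it contains only one point of each. The union therefore has at most $s$ points on a line.

A non-decreasing subset of the union lies in a single copy, so it has at most $f(b,s)$ points if it is in general position. A non-increasing subset has at most one point in each copy. This proves the first assertion.

By~\cite[Theorem 1]{BCDL}, we have $f(b,s)\leq b^{5/6+o(1)}/\sqrt s$ for $3\leq s\leq b^{1/3}$. Take $b=\lceil n^{6/11}s^{3/11}\rceil$ and $a=\lceil n/b\rceil$. The hypothesis $s\leq n^{1/5}$ gives $s\leq b^{1/3}$, and both $a$ and $f(b,s)$ are at most $n^{5/11+o(1)}s^{-3/11}$. Since $g$ is non-decreasing in its first argument, the second assertion follows.\qed

\section{Selecting a subset with pairwise distinct slopes}\label{sec:slopes}

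Call a set in $\mathbb R^D$ \emph{direction-distinct} if no two different pairs of its points span parallel or equal lines. In the plane, this means that the slopes are pairwise distinct. Theorem~\ref{thm:slopes} rests on the following estimate for random subsets of a grid. Implicit constants in this section may depend on $D$.

\begin{lemma}\label{lem:random}
Fix $D\geq2$. Let $N=k^D$ and $N^{2/3}\leq m\leq N$. Form $Q$ by keeping each point of $[k]^D$ independently with probability $p=m/N$. With probability $1-o(1)$, every direction-distinct subset of $Q$ has size
\[
O\left((m^DN)^{1/(2D+3)}\log^2N\right).
\]
\end{lemma}

\begin{proof}
Put
\[
t=\left\lceil(m^DN)^{1/(2D+3)}\right\rceil,\qquad G=\left\lceil(m^3/N^2)^{1/(2D+3)}\right\rceil.
\]
The assumptions on $m$ give $G\leq k$ and
\begin{equation}\label{eq:param}
t^2G\geq m,\qquad NG^D=O(t^3),\qquad t/G^D=\Omega\bigl(N^{1/(2D+3)}\bigr).
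\end{equation}
A \emph{modulus} will mean one of the $G$ integers $g$ with $G<g\leq2G$. A \emph{seed} is a direction-distinct set $A\subseteq[k]^D$ with $|A|\leq2t$. For a seed $A$ and a point $x\in[k]^D\setminus A$, define
\[
V_A(x)=\left\{\frac{x-a}g:\ a\in A,\ g\text{ a modulus},\ x\equiv a\pmod g\right\}.
\]
These are nonzero integer vectors of sup-norm at most $k/G$. So all the sets $V_A(x)$ lie in a common set of size at most $U:=(3k/G)^D$. Let
\[
\ell=\frac{tG}{32(2G)^D},\qquad C_A=\left\{x\in[k]^D\setminus A:\ |V_A(x)|\geq\ell\right\}.
\]

\begin{claim}\label{claim:seed}
Every direction-distinct set $S\subseteq[k]^D$ with $|S|\geq t$ contains a seed $A$ such that $|S\cap C_A|\geq3|S|/4-2t$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:seed}]
For a modulus $g$, call a residue class of $\mathbb Z^D$ modulo $g$ \emph{heavy} if it contains at least $|S|/(8(2G)^D)$ points of $S$. For each $g$, at most $|S|/8$ points of $S$ lie outside the heavy classes. Hence at least $3|S|/4$ points of $S$ lie in a heavy class for at least half of the moduli. Call these points \emph{typical}.

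Put each point of $S$ in $A$ independently with probability $t/|S|$. There are at most $G(2G)^D$ heavy classes. By Chernoff's bound and the last estimate in~\eqref{eq:param}, with high probability $|A|\leq2t$ and every heavy class contains at least $t/(16(2G)^D)$ points of $A$. Fix such an $A$.

If $x\notin A$ is typical, there are at least $\ell$ pairs $(a,g)$ with $x\equiv a\pmod g$. These pairs give different vectors $(x-a)/g$. This is clear for two pairs with the same $a$, and equality for $a\neq a'$ would make $x,a,a'$ collinear. Thus $x\in C_A$.
\end{proof}

Let $\Gamma_A$ be the graph on $C_A$ in which distinct $x,y$ are adjacent when $V_A(x)\cap V_A(y)\neq\emptyset$. If $x$ and $y$ are adjacent, then $x-a$ is parallel to $y-b$ for some $a,b\in A$. The pairs $\{x,a\}$ and $\{y,b\}$ are different, since $x\notin A$ and $x\neq y$. Therefore $S\cap C_A$ is independent in $\Gamma_A$ for every direction-distinct $S\supseteq A$.

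\begin{claim}\label{claim:dense}
There is $\beta=\Omega(1/t)$ such that, for every seed $A$ and every $C\subseteq C_A$ with $|C|\geq2U/\ell$, the graph $\Gamma_A[C]$ has maximum degree at least $\beta|C|$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:dense}]
We first show that
\begin{equation}\label{eq:codeg}
|V_A(x)\cap V_A(y)|\leq G^2\qquad\text{for }x\neq y.
\end{equation}
Each common vector $v$ comes with moduli $g,g'$ such that $a=x-gv$ and $b=y-g'v$ lie in $A$. Suppose that another common vector $v'$ has the same moduli, with corresponding points $a',b'\in A$. Then
\[
a-a'=g(v'-v),\qquad b-b'=g'(v'-v).
\]
Since $A$ is direction-distinct, $\{a,a'\}=\{b,b'\}$. As $g$ and $g'$ are positive, this forces $g=g'$ and $a=b$. Then $x=y$, a contradiction. There are $G^2$ pairs of moduli, so~\eqref{eq:codeg} holds.

Let $r(v)$ be the number of $x\in C$ with $v\in V_A(x)$, and let $\Sigma=\sum_vr(v)$. Then $\Sigma\geq\ell|C|\geq2U$. By the Cauchy--Schwarz inequality,
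\[
\sum_vr(v)(r(v)-1)\geq\frac{\Sigma^2}U-\Sigma\geq\frac{\ell^2|C|^2}{2U}.
\]
By~\eqref{eq:codeg}, the left side is at most $G^2$ times the degree sum of $\Gamma_A[C]$. We may therefore take
\[
\beta=\frac{\ell^2}{2UG^2}=\Theta\left(\frac{t^2}{NG^D}\right)=\Omega(1/t),
\]
where the last step uses~\eqref{eq:param}.
\end{proof}

Let $S\subseteq[k]^D$ be direction-distinct with $|S|\geq t$, and let $A$ be given by Claim~\ref{claim:seed}. Start with $C=C_A$ and $F=\emptyset$. While $|C|\geq2U/\ell$, take a vertex $x$ of maximum degree in $\Gamma_A[C]$, breaking ties by a fixed order, and proceed as follows.
\begin{enumerate}
\item If $x\notin S$, delete $x$ from $C$.
\item If $x\in S$, add $x$ to $F$, and delete $x$ and all its neighbors from $C$.
\end{enumerate}
By Claim~\ref{claim:dense}, each step of the second kind removes at least a $\beta$-fraction of $C$. Thus $|F|=O(t\log N)$. The procedure can be reproduced from $A$ and the final set $F$, so the final set $C$ depends only on $(A,F)$. By independence, $S\cap C_A\subseteq F\cup C$. Moreover,
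\[
p|C|\leq\frac{2pU}\ell=O\left(\frac m{tG}\right)=O(t).
\]

There are at most $\exp(Kt\log^2N)$ possible pairs $(A,F)$, for some constant $K$. Let $q=\lceil2Kt\log^2N\rceil$. For each resulting set $C$ and large $N$,
\[
\mathbb P(|Q\cap C|\geq q)\leq\left(\frac{ep|C|}q\right)^q\leq e^{-q}.
\]
Hence, with probability $1-o(1)$, all these sets satisfy $|Q\cap C|<q$. On this event, every direction-distinct $S\subseteq Q$ with $|S|\geq t$ has
\[
3|S|/4-2t\leq|F|+q=O(t\log^2N).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:slopes}}
A generic linear map $\mathbb R^D\to\mathbb R^2$ is injective on $[k]^D$ and sends linearly independent differences of grid points to linearly independent vectors. It therefore neither creates nor destroys collinear tuples or parallel pairs. So it suffices to find suitable subsets of $[k]^D$.

\medskip
\emph{Bounded $s$.} Fix $D\geq4$. There are $O(h^{D-1})$ primitive vectors of sup-norm $h$. For $h\leq k$, a line in such a direction contains $O(k/h)$ grid points. Thus the number of collinear $(D+1)$-tuples in $[k]^D$ is
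\[
O\left(N\sum_{h=1}^kh^{D-1}\left(\frac kh\right)^D\right)=O(N^2\log N).
\]
Take $p=c(N\log N)^{-1/D}$, where $c>0$ is a small constant, and let $m=pN$. Then $m\geq N^{2/3}$ for large $N$. The expected number of collinear $(D+1)$-tuples in $Q$ is $O(c^Dm)$, which is at most $m/8$.

By Markov's and Chernoff's inequalities, there is an outcome with at most $m/4$ such tuples, with $|Q|\geq3m/4$, and for which the conclusion of Lemma~\ref{lem:random} holds. Deleting one point from each tuple leaves at least $m/2$ points, at most $D$ of them on a line.

Given a large $n$, choose the least $k$ with $m\geq2n$, and keep exactly $n$ of these points. Then $m=\Theta(n)$ and $N=O\bigl(n^{D/(D-1)}(\log n)^{1/(D-1)}\bigr)$. Lemma~\ref{lem:random} gives
\[
h(n,D)=O\left(n^{\frac{D^2}{(D-1)(2D+3)}}\log^3n\right).
\]
The exponent is $16/33$ for $D=4$ and $12/25$ for $D=6$. This proves the first two bounds.

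\medskip
\emph{Growing $s$.} Let $\log^2n\leq s\leq n^{1/3}$. Take $D=3$, $k=\lceil2\sqrt{n/s}\rceil$, and $m=2n$. Then $N^{2/3}\leq m\leq N$ for large $n$. The expected number of points of $Q$ on a line is at most $pk=2n/k^2\leq s/2$.

At most $N^2$ lines contain two grid points. By Chernoff's bound, the probability that one of them contains more than $s$ points of $Q$ is at most $N^2e^{-\Omega(s)}=o(1)$. Also $|Q|\geq n$ with high probability. Lemma~\ref{lem:random} now gives
\[
h(n,s)=O\left(\bigl(n^3(n/s)^{3/2}\bigr)^{1/9}\log^2n\right)=O\bigl(n^{1/2}s^{-1/6}\log^2n\bigr).\qquad\qed
\]

\section{Further consequences}\label{sec:further}

Pomerance~\cite{Pom} proved that every sufficiently long sequence in $\mathbb Z^2$ whose steps have average length at most $b$ contains a collinear triple. Theorem~\ref{thm:grid} shows that the required length is not polynomial in $b$, even for monotone sequences.

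\begin{corollary}
There is $c>0$ such that, for all large $b$, some monotone sequence of at least $\exp(c\log^2b)$ distinct points of $\mathbb Z^2$ has average step length at most $b$ and no collinear triple.
\end{corollary}

\begin{proof}
Let $k=\lceil\exp(2c\log^2b)\rceil$, with $c$ small. Theorem~\ref{thm:grid} gives a monotone general position subset of the $k\times k$ grid with at least $k/\sqrt b$ points. Listed in order, its steps have total length at most $2k$. For large $b$, their average length is at most $b$, and $k/\sqrt b\geq\exp(c\log^2b)$.
\end{proof}

The next corollary makes precise the link between Theorem~\ref{thm:mon} and Erd\H{o}s's problem.

\begin{corollary}
Fix $s\geq3$ and $\eps>0$. If $g(n,s)\geq n^{1/3+\eps}$ for all large $n$, then $f(n,s)\geq n^{1/2+\eps}$ for all large $n$.
\end{corollary}

\begin{proof}
Let $b$ be large and put $a=\lceil b^{1/2+\eps}\rceil$. Since $(3/2+\eps)(1/3+\eps)>1/2+\eps$, the hypothesis gives $g(ab,s)>a$. Proposition~\ref{prop:upper} then forces $f(b,s)>a$.
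\end{proof}

Three gaps remain. The exponent of $g(n,s)$ is undetermined for $s\leq n^{1/3-\eps}$. The exponent of $h(n,s)$ is still only known to be at least $1/3$, so Theorem~\ref{thm:slopes} need not be sharp. Finally, our method does not decide whether $h(n,2)$ or $h(n,3)$ is polynomially smaller than $\sqrt n$.

\end{document}
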